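\documentclass[a4paper,12pt,reqno]{amsart}
\usepackage{fullpage,amssymb}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\bfk}{\mathbf{k}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\derived}{\mathbf{D}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\RHom}{RHom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Br}{Br}
\DeclareMathOperator{\Spec}{Spec}

\title{A short proof of the structure theorems\\ for exceptional collections on $\Sigma_2$}
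\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Ishii, Okawa and Uehara classified the exceptional objects on the Hirzebruch surface $\Sigma_2$ up to spherical twists. They also proved that every exceptional collection extends to a full one, and that mutations and shifts act transitively on those of length four. We give a short proof of all these results. Instead of studying the cohomology sheaves of an exceptional object, we restrict the object to the $(-2)$-curve, where it splits. One vanishing statement determines the two ends of the restriction, and these single out a twist which lowers the Tor-amplitude. The same vanishing shows that an exceptional collection is determined by its classes in the Grothendieck group, up to spherical twists and even shifts. This reduces the remaining assertions to the case of $\bP^1\times\bP^1$.
\end{abstract}

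\maketitle
\tableofcontents

\section{Introduction}

Let $X$ be a smooth projective variety over an algebraically closed field $\bfk$, and let $\derived(X)$ be its bounded derived category of coherent sheaves. Shifts and mutations give an action of $G_r=\bZ^r\rtimes\Br_r$ on the exceptional collections of length $r$ in $\derived(X)$. Two basic questions are whether every exceptional collection extends to a full one, and whether the full ones form a single orbit \cite[Conjecture~2.2]{BP}. For del Pezzo surfaces both were answered by Kuleshov and Orlov, after work of Rudakov \cite{Rud} on the quadric. We quote the result in the form recorded in \cite[Theorem~1.1]{IOU}.

\begin{theorem}[\cite{KO}]\label{th:KO}
On a del Pezzo surface over an algebraically closed field, every exceptional collection is a subsequence of a full exceptional collection, and any two full exceptional collections are related by mutations and shifts.
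\end{theorem}

The first weak del Pezzo surface not covered by this theorem is $\Sigma_2=\bP_{\bP^1}(\cO\oplus\cO(2))$. It contains a $(-2)$-curve $C$, and the spherical twists $T_a$ along the sheaves $\cO_C(a)$ turn vector bundles into exceptional complexes of arbitrarily large amplitude. Let $B$ be the group of autoequivalences generated by the $T_a$, and let $B_0\subset B$ be the subgroup acting trivially on $K_0(\Sigma_2)$. The purpose of this paper is to give a simpler proof of the following theorem of Ishii, Okawa and Uehara.

\begin{theorem}[{Main theorem of \cite{IOU}}]\label{th:main}
The following hold on $\Sigma_2$.
\begin{enumerate}
\item\label{it:object} Every exceptional object is isomorphic to $(T_{a_n}\circ\cdots\circ T_{a_1})(F)[m]$ for an exceptional vector bundle $F$ and integers $a_1,\dots,a_n,m$.
\item\label{it:class} If exceptional objects $E,E'$ have the same class in $K_0(\Sigma_2)$, then $E'\simeq b(E)[m]$ for some $b\in B_0$ and $m\in2\bZ$. For every exceptional object $E$ there is a unique exceptional vector bundle $F$ with $[E]=\pm[F]$.
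\item\label{it:extend} Every exceptional collection extends to a full exceptional collection.
\item\label{it:transitive} The group $G_4$ acts transitively on the isomorphism classes of exceptional collections of length $4$.
\end{enumerate}
\end{theorem}

The only earlier proof known to us is that of \cite{IOU}. Its hardest step shows that the torsion in the cohomology sheaves of an exceptional object is supported on $C$ scheme-theoretically. It then describes these sheaves and those of the dual object, and argues by induction on the length of the torsion. It also relies on the classification of exceptional sheaves in \cite{OU}, on Kuleshov's results for weak del Pezzo surfaces \cite{Kul}, and on the deformation theory of complexes.

None of this is needed here. We work with the derived restriction $E|_C$, which is a direct sum of shifted sheaves on $\bP^1$, and control it by a single vanishing statement, Proposition~\ref{pr:vanishing}. The one classification result that we quote is Theorem~\ref{th:KO} for $\bP^1\times\bP^1$, on which \cite{IOU} depends as well. It enters only in \eqref{it:extend} and \eqref{it:transitive}.

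\begin{remark}
The ideas taken from earlier work are the following.
\begin{itemize}
\item The outline comes from \cite{IOU}: twist an object to a vector bundle, treat the members of a collection one at a time, compare with the quadric, and trade twists for mutations. So does the parity argument in Theorem~\ref{th:B0}. Simplifying an object by successive spherical twists goes back to Ishii and Uehara \cite{IU}.
\item Induction on an amplitude is used to classify spherical objects by Bapat, Deopurkar and Licata \cite{BDL} and by Hara and Wemyss \cite{HW}; see also the survey \cite{HW2}. Comparing the two ends of a complex without positive self-extensions is a familiar device in silting theory; see \cite{AI}.
\item Restriction to an anticanonical curve is a standard tool, both for sheaves \cite{KO,Kul} and for complexes \cite{ST,Pir}. Lemma~\ref{lm:unique} is contained in \cite[Lemma~3.5]{OU}, and the splitting type of an exceptional bundle on $C$ is given in \cite[Remark~2.3.4]{Kul}. We include proofs of these facts.
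\end{itemize}
\end{remark}

\subsection{Summary of the sections}

Section~\ref{sc:prelim} collects standard facts. The four assertions of Theorem~\ref{th:main} are then proved in Sections~\ref{sc:objects}--\ref{sc:transitive}, one in each section.

Section~\ref{sc:objects} is the core of the paper. If an exceptional object $E$ is not a shift of a vector bundle, we show that the highest cohomology sheaf of $E|_C$ is a sum of copies of one line bundle $\cO_C(a)$, and that the lowest is a sum of copies of $\cO_C(a+1)$. We then check that $T_a^{-1}E$ has smaller Tor-amplitude than $E$. Section~\ref{sc:class} deduces \eqref{it:class}.

In Section~\ref{sc:extend} we show that the same twist preserves the local freeness of any bundle preceding $E$ in an exceptional collection. We then extend the first part of \eqref{it:class} from objects to collections (Theorem~\ref{th:same classes}). This answers a question of \cite{IOU}, and it allows us to transfer Theorem~\ref{th:KO} from the quadric through $K_0$ alone. In Section~\ref{sc:transitive} we finish by comparing four collections of line bundles.

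\subsection{Notation and conventions}

From now on $X=\Sigma_2$. An object $E$ is \emph{exceptional} if $\RHom(E,E)=\bfk$. A sequence $(E_1,\dots,E_N)$ of exceptional objects is an \emph{exceptional collection} if $\RHom(E_j,E_i)=0$ for $i<j$, and it is \emph{full} if it generates $\derived(X)$. Tensor products, duals and restrictions are derived, and $\cH^j$ denotes the $j$-th cohomology sheaf. Groups $\Hom$ and $\Ext$ without a subscript are taken on $X$.

\section{Preliminaries}\label{sc:prelim}

\subsection{The surface and its curves}

Let $f$ be the class of a fibre of $X\to\bP^1$. The Picard lattice $\bZ C\oplus\bZ f$ is even, since $C^2=-2$, $C\cdot f=1$ and $f^2=0$. The system $|C+2f|$ contracts $C$ to the vertex of a quadric cone in $\bP^3$, and $-K_X=2C+4f$. A general quadric section of the cone gives a smooth curve $D\in|-K_X|$ of genus one, with $D\cap C=\emptyset$ and $D^2=8$. In particular $\omega_X|_C$ is trivial. Since $\Aut X$ acts transitively on $X\setminus C$, the translates of $D$ cover $X\setminus C$.

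Put $U=X\setminus D$. It is proper over an affine surface, with fibres of dimension at most one. Hence
\begin{equation}\label{eq:cd}
H^j(U,M)=0\quad\text{for every coherent sheaf $M$ and every $j\ge2$.}
\end{equation}
The line bundle $\cO_U(-C)\simeq\cO_U(D-C)\simeq\cO_U(C+4f)$ is globally generated.

On a smooth curve, a bounded complex is the direct sum of its shifted cohomology sheaves, and a coherent sheaf is the direct sum of a torsion sheaf and a vector bundle. We say that a vector bundle $W$ on $C\simeq\bP^1$ is \emph{of type $a$} if $W\simeq\cO_C(a)^{\oplus s}\oplus\cO_C(a+1)^{\oplus t}$ with $s,t\ge0$. This holds for some $a$ if and only if $\Ext^1_C(W,W)=0$, and then $W$ is determined by its rank and degree. A vector bundle on $X$ is \emph{of type $a$} if its restriction to $C$ is.

\subsection{Spherical twists}

Let $S_a$ denote $\cO_C(a)$ regarded as an object of $\derived(X)$. The spherical twist $T_a$ is an autoequivalence \cite{ST}, and there are exact triangles
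\begin{equation}\label{eq:triangles}
\RHom(S_a,E)\otimes S_a\to E\to T_aE,\qquad
T_a^{-1}E\to E\to\RHom(E,S_a)^\vee\otimes S_a.
\end{equation}
Thus elements of $B$ do not change the restriction of an object to $X\setminus C$. We have $\RHom(S_a,S_a)=\bfk\oplus\bfk[-2]$ and $\RHom(S_a,S_{a+1})=\bfk^2$, so the first triangle and the Euler sequence give
\begin{equation}\label{eq:TS}
T_aS_a\simeq S_a[-1],\qquad T_aS_{a+1}\simeq S_{a-1}[1].
\end{equation}

\begin{lemma}\label{lm:type}
If $F$ is a vector bundle of type $a$ on $X$, then $T_a^{-1}F$ is a vector bundle. For a line bundle $L$, we have $T_a^{-1}L\simeq L(-C)$ if $L\cdot C=a$, and $T_a^{-1}L\simeq L$ if $L\cdot C=a+1$.
\end{lemma}

\begin{proof}
If $F|_C\simeq\cO_C(a)^{\oplus s}\oplus\cO_C(a+1)^{\oplus t}$, then $\RHom(F,S_a)=\bfk^s$. By \eqref{eq:triangles}, $T_a^{-1}F$ is the kernel of the surjection $F\to S_a^{\oplus s}$. It is locally free because $S_a$ has projective dimension one.
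\end{proof}

We will use the standard relation $T_a\circ T_{a+1}\simeq-\otimes\cO_X(C)$ \cite[Lemma~4.15]{IU}. It shows that tensoring with $\cO_X(mC)$ belongs to $B$. On $K_0(X)\simeq\bZ^4$, the twist $T_a$ acts as the reflection $s_a(v)=v-\chi(S_a,v)[S_a]$. Therefore $s_as_c=\tau^{c-a}$, where $\tau$ is multiplication by $[\cO_X(C)]$. Call an element of $B$ \emph{even} or \emph{odd} according as its determinant on $K_0(X)$ is $1$ or $-1$. Then
\begin{equation}\label{eq:parity}
\text{an even element acts as $\tau^m$, and an odd one as $s_{-1}\tau^m$, for some $m\in\bZ$.}
\end{equation}
Since $\chi(S_{-1},v)=-c_1(v)\cdot C$, the reflection $s_{-1}$ preserves the rank and $c_1\cdot D$, and changes the sign of $c_1\cdot C$.

\subsection{Mutations}

The generators of the braid group replace an adjacent pair $(E,F)$ of an exceptional collection by $(F,R_FE)$, where $R_FE$ is defined by the triangle $R_FE\to E\to\RHom(E,F)^\vee\otimes F$; see \cite{BP}. The action of $G_4$ preserves fullness and commutes with autoequivalences. Its effect on classes in $K_0$ depends only on those classes and on the Euler form $\chi$.

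\begin{lemma}\label{lm:three}
Two full exceptional collections on $X$ with a common subsequence of length three lie in the same $G_4$-orbit.
\end{lemma}

\begin{proof}
In each collection, mutate the remaining object to the last position. This leaves the common triple unchanged. Each of the two last objects then generates the left orthogonal of the triple. That category is equivalent to $\derived(\Spec\bfk)$, so the two objects differ by a shift.
\end{proof}

By the projective bundle formula \cite{Orl}, for all $a,c\in\bZ$ we have a full exceptional collection
\begin{equation}\label{eq:L}
\cL(a,c)=\bigl(\cO_X(af),\ \cO_X((a+1)f),\ \cO_X(C+cf),\ \cO_X(C+(c+1)f)\bigr).
\end{equation}

\section{Twisting an exceptional object to a vector bundle}\label{sc:objects}

In this section we prove the following restatement of Theorem~\ref{th:main}~\eqref{it:object}.

\begin{theorem}\label{th:object}
Every exceptional object is sent to a shift of a vector bundle by a composition of functors $T_a^{-1}$.
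\end{theorem}

\subsection{Restriction to an anticanonical curve}

Let $E\in\derived(X)$ have nonzero rank, and let $x$ be a point of $X$, not necessarily closed. We write $[p_x,q_x]$ for the smallest interval containing all degrees in which the derived fibre $E\otimes\kappa(x)$ has cohomology. A minimal free resolution shows that, near $x$, the object $E$ is a complex of free modules placed in the degrees $[p_x,q_x]$. In particular, these intervals can only grow under specialization of $x$.

\begin{lemma}\label{lm:D}
Let $E$ be exceptional. After a unique shift, $E|_{X\setminus C}$ is a nonzero vector bundle. Its restriction to any translate of $D$ is stable.
\end{lemma}

\begin{proof}
The rank of $E$ is nonzero, for otherwise $1=\chi(E,E)=-c_1(E)^2$ would be even. By Serre duality $\RHom(E,E\otimes\omega_X)=\bfk[-2]$, so the triangle
\[
\RHom(E,E\otimes\omega_X)\to\RHom(E,E)\to\RHom_D(E|_D,E|_D)
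\]
gives $\End_D(E|_D)=\bfk$. Being indecomposable and of nonzero rank, $E|_D$ is a shift of a simple vector bundle. The same holds for the translates of $D$. Hence $p_x=q_x$ on $X\setminus C$, and this integer is constant because $X\setminus C$ is connected.

It remains to recall why a simple bundle on $D$ is stable. Otherwise it is an extension of a nonzero bundle $N$ by a nonzero bundle $M$ with $\chi(N,M)\ge0$. Simplicity gives $\Hom_D(N,M)=0$. Thus $\Ext^1_D(N,M)=0$ and the extension splits, which is absurd.
\end{proof}

\begin{definition}
An exceptional object $E$ is \emph{normalized} if $E|_{X\setminus C}$ is a vector bundle in degree $0$. In that case its \emph{slope} $\mu(E)$ is the slope of $E|_D$, and its \emph{width} is
\[
w(E)=\max_{x\in X}\,(q_x-p_x).
\]
\end{definition}

The group $B$ preserves normalized objects. If $E$ is normalized, then $p_x\le0\le q_x$ for all $x$, and $E$ is a vector bundle if and only if $w(E)=0$. Moreover, $\cH^j(E^\vee\otimes E)=0$ for $j>w(E)$.

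\subsection{Vanishing on the $(-2)$-curve}

The next proposition is the main tool of the paper.

\begin{proposition}\label{pr:vanishing}
Let $E,F$ be normalized exceptional objects with $\Ext^j(E,F)=0$ for all $j>0$. Let $n\ge1$ be an integer with $\cH^j(E^\vee\otimes F)=0$ for $j>n$. If $n=1$, assume also that $\mu(E)<\mu(F)+8$. Then
\[
\Ext^j_C(E|_C,F|_C)=0\quad\text{for all }j\ge n.
\]
\end{proposition}

\begin{proof}
Put $G=E^\vee\otimes F$. We pass first from $X$ to $U$, and then from $U$ to $C$.

For $m\ge1$ and $j\ge n$ we have $H^j(D,G(mD)|_D)=0$. For $j\ge2$ this holds because $G|_D$ is a vector bundle on a curve. For $j=n=1$ the group is dual to $\Hom_D(F(mD)|_D,E|_D)$, which vanishes by stability, as $\mu(F)+8m>\mu(E)$. Starting from $H^j(X,G)=0$, induction on $m$ gives $H^j(X,G(mD))=0$ for $m\ge0$ and $j\ge n$. Therefore
\begin{equation}\label{eq:U}
H^j(U,G)=\varinjlim_m H^j(X,G(mD))=0\quad\text{for }j\ge n.
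\end{equation}

Let $M=\cH^n(G)|_U$. By \eqref{eq:cd}, for $j>n$ we have
\[
H^j(U,G)\simeq H^{j-n}(U,M),\qquad H^j(U,G(-C))\simeq H^{j-n}(U,M(-C)).
\]
Thus $H^1(U,M)=0$. Since $\cO_U(-C)$ is globally generated, $M(-C)$ is a quotient of a finite sum of copies of $M$. By \eqref{eq:cd} it follows that $H^1(U,M(-C))=0$, and so $H^j(U,G(-C))=0$ for all $j>n$. The assertion now follows from \eqref{eq:U} and the exact sequence
\[
H^j(U,G)\to H^j(C,G|_C)\to H^{j+1}(U,G(-C)).\qedhere
\]
\end{proof}

Taking $E=F$ and $n=1$, we see that \emph{every exceptional vector bundle is of type $a$ for some $a$}. For the other exceptional objects we obtain the following description.

\begin{lemma}\label{lm:ends}
Let $E$ be a normalized exceptional object with $w(E)>0$, and put $V^j=\cH^j(E|_C)$. Then $[p_x,q_x]$ is the same interval $[p,q]$ for all $x\in C$, and there are $a\in\bZ$ and $s,t>0$ such that
\begin{gather}
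V^q\simeq\cO_C(a)^{\oplus s},\qquad V^p\simeq\cO_C(a+1)^{\oplus t},\label{eq:ends}\\
\Ext^1_C(V^{p+1},\cO_C(a))=0,\qquad\Hom_C(V^{q-1},\cO_C(a-1))=0.\label{eq:next}
\end{gather}
\end{lemma}

\begin{proof}
Put $n=w(E)$ and $V=E|_C\simeq\bigoplus_jV^j[-j]$. By Proposition~\ref{pr:vanishing}, $\Ext^j_C(V,V)=0$ for $j\ge n$.

The complex $V^\vee\otimes V$ has no cohomology above degree $n$, so the formation of $M=\cH^n(V^\vee\otimes V)$ commutes with taking fibres. Hence the support of $M$ is the nonempty set of $x\in C$ with $q_x-p_x=n$. As a summand of $\Ext^n_C(V,V)$, the space $H^0(C,M)$ vanishes, so $M$ is not a torsion sheaf. Thus the interval $[p,q]$ at the generic point of $C$ has $q-p=n$. Every other interval on $C$ contains it, and equals it by the maximality of $n$. In particular, $V^j=0$ for $j\notin[p,q]$, and $V^p$ and $V^q$ have positive rank.

The spaces
\[
\Hom_C(V^p,V^q),\qquad\Ext^1_C(V^{p+1},V^q),\qquad\Ext^1_C(V^p,V^{q-1})
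\]
are summands of $\Ext^n_C(V,V)$, and $\Ext^1_C(V^p,V^q)$ is a summand of $\Ext^{n+1}_C(V,V)$. So all four vanish, and in particular $\RHom_C(V^p,V^q)=0$. Between a line bundle and a nonzero torsion sheaf, $\RHom_C$ is nonzero in both directions. Hence $V^p$ and $V^q$ are torsion free. Since $\RHom_C(\cO_C(c),\cO_C(d))=0$ only if $c=d+1$, we obtain \eqref{eq:ends}. The other two vanishings give \eqref{eq:next}, the second by Serre duality on $C$.
\end{proof}

\subsection{Proof of Theorem~\ref{th:object}}

The theorem follows from the next proposition by induction on the width.

\begin{proposition}\label{pr:decrease}
In the situation of Lemma~\ref{lm:ends}, we have $w(T_a^{-1}E)<w(E)$.
\end{proposition}

\begin{proof}
For any $A\in\derived(X)$, put $h^j_c(A)=\Hom(A,S_c[-j])$. By adjunction and the splitting of $A|_C$,
\begin{equation}\label{eq:h}
h^j_c(A)\simeq\Hom_C\bigl(\cH^j(A|_C),\cO_C(c)\bigr)\oplus\Ext^1_C\bigl(\cH^{j+1}(A|_C),\cO_C(c)\bigr).
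\end{equation}
Thus $h^j_c(E)=0$ unless $p-1\le j\le q$. By \eqref{eq:ends} and \eqref{eq:next}, we also have $h^j_a(E)=0$ for $j=p-1,p$, and $h^j_{a-1}(E)=0$ for $j=q-1,q$.

Put $E'=T_a^{-1}E$. By \eqref{eq:TS}, $h^j_a(E')\simeq h^{j+1}_a(E)$ and $h^j_{a+1}(E')\simeq h^{j-1}_{a-1}(E)$. Therefore
\begin{equation}\label{eq:range}
h^j_a(E')=h^j_{a+1}(E')=0\quad\text{unless }p\le j\le q-1.
\end{equation}
Let $M$ be an indecomposable summand of $\cH^j(E'|_C)$. Comparing \eqref{eq:h} with \eqref{eq:range}, we find two possibilities.
\begin{enumerate}
\item[(i)] $M$ is a line bundle of degree at most $a+1$. Then $\Hom_C(M,\cO_C(a+1))\ne0$, so $p\le j\le q-1$.
\item[(ii)] $M$ is a line bundle of degree at least $a+2$, or a torsion sheaf. Then $\Ext^1_C(M,\cO_C(a))\ne0$, so $p+1\le j\le q$.
\end{enumerate}
A torsion sheaf on $C$ placed in degree $j$ has derived fibres in degrees $j-1$ and $j$. Hence all derived fibres of $E'$ lie in $[p,q]$, and $w(E')\le q-p=w(E)$.

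Suppose that equality holds. Then Lemma~\ref{lm:ends} applies to $E'$ with the same interval $[p,q]$. It gives an integer $a'$ such that $E'|_C$ contains $\cO_C(a'+1)$ in degree $p$ and $\cO_C(a')$ in degree $q$. The former must fall under (i), so $a'\le a$. The latter must fall under (ii), so $a'\ge a+2$. This is a contradiction.
\end{proof}

\section{Exceptional objects with a given class}\label{sc:class}

The goal of this section is Theorem~\ref{th:main}~\eqref{it:class}.

\begin{lemma}\label{lm:unique}
Exceptional vector bundles $F,F'$ with $[F]=[F']$ are isomorphic.
\end{lemma}

\begin{proof}
By stability, a map $F'\to F\otimes\omega_X$ vanishes on every translate of $D$, and hence is zero. So $\Ext^2(F,F')=0$. Since $\chi(F,F')=1$, there is a nonzero map $\varphi\colon F\to F'$. On some translate of $D$ it is a nonzero map of stable bundles of equal slope, hence an isomorphism. Thus $\det\varphi$ is a nonzero section of $\det F^\vee\otimes\det F'\simeq\cO_X$, and it vanishes nowhere.
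\end{proof}

\begin{theorem}\label{th:B0}
For every normalized exceptional object $E$ there is $b\in B_0$ such that $b(E)$ is a vector bundle.
\end{theorem}

\begin{proof}
By Theorem~\ref{th:object} there is $u\in B$ such that $u(E)$ is a vector bundle, say of type $a$. By Lemma~\ref{lm:type} we are free to replace $u$ by $T_a^{-1}u$, so we may assume that $u$ is even. By \eqref{eq:parity}, $b=\cO_X(mC)\otimes u(-)$ lies in $B_0$ for a suitable $m$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:main}~\eqref{it:class}]
Theorem~\ref{th:B0} gives an exceptional bundle $F$ with $[E]=\pm[F]$. The sign is that of the rank of $E$, so $F$ is unique by Lemma~\ref{lm:unique}. If $[E]=[E']$, then the shifts which normalize $E$ and $E'$ have the same parity, and both normalized objects lie in the $B_0$-orbit of $F$.
\end{proof}

\section{Extending exceptional collections to full ones}\label{sc:extend}

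In this section we prove Theorem~\ref{th:extend}, which contains Theorem~\ref{th:main}~\eqref{it:extend}.

\subsection{Twisting a collection to vector bundles}

Let $(F,E)$ be an exceptional pair of normalized objects. Then $\RHom(E,F)=0$, and $\RHom(F,E\otimes\omega_X)=0$ by Serre duality. So Proposition~\ref{pr:vanishing} applies both to $(E,F)$ and to $(F,E\otimes\omega_X)$. Since $\omega_X|_C$ is trivial, it controls the extensions between $E|_C$ and $F|_C$ in both directions. For $n=1$ the respective slope conditions are
\begin{equation}\label{eq:slopes}
\mu(E)<\mu(F)+8\qquad\text{and}\qquad\mu(F)<\mu(E),
\end{equation}
and \emph{at least one of them holds}.

\begin{lemma}\label{lm:pair}
Let $(F,E)$ be an exceptional pair, where $F$ is a vector bundle and $E$ is normalized with $w(E)>0$. Let $a$ be the integer attached to $E$ by Lemma~\ref{lm:ends}. Then $F$ is of type $a$.
\end{lemma}

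\begin{proof}
Put $V=E|_C$ and $W=F|_C$, and let $p\le0\le q$ be as in Lemma~\ref{lm:ends}, so that $p<q$. The complexes $E^\vee\otimes F$ and $F^\vee\otimes E$ have no cohomology above degrees $-p$ and $q$, respectively. Hence
\begin{align}
\Ext^j_C(V,W)&=0\quad\text{for }j\ge\max(-p,2),\label{eq:VW}\\
\Ext^j_C(W,V)&=0\quad\text{for }j\ge\max(q,2).\label{eq:WV}
\end{align}
By \eqref{eq:slopes}, in at least one of these two statements the number $2$ can be improved to $1$.

Suppose that $W$ contains a line bundle of degree at least $a+2$ as a summand. By \eqref{eq:ends}, $\Ext^{q+1}_C(W,V)\ne0$ and $\Ext^{-p}_C(V,W)\ne0$. The first of these forces $q=0$ and shows that \eqref{eq:WV} cannot be improved. Then $-p\ge1$, and the second contradicts the improved form of \eqref{eq:VW}.

Likewise, a summand of degree at most $a-1$ gives $\Ext^{1-p}_C(V,W)\ne0$ and $\Ext^q_C(W,V)\ne0$. The first forces $p=0$ and shows that \eqref{eq:VW} cannot be improved. Then $q\ge1$, and the second contradicts the improved form of \eqref{eq:WV}.
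\end{proof}

\begin{theorem}\label{th:collection}
For every exceptional collection $(E_1,\dots,E_N)$ of normalized objects there is $u\in B$ such that all $u(E_i)$ are vector bundles.
\end{theorem}

\begin{proof}
By induction on $N$ we may assume that $E_1,\dots,E_{N-1}$ are vector bundles. If $w(E_N)>0$, apply the twist $T_a^{-1}$ of Proposition~\ref{pr:decrease}. It lowers $w(E_N)$, and the other members remain vector bundles by Lemmas~\ref{lm:pair} and~\ref{lm:type}. Repeat until $w(E_N)=0$.
\end{proof}

\subsection{Collections with given classes}

\begin{theorem}\label{th:same classes}
Let $(E_1,\dots,E_N)$ and $(E'_1,\dots,E'_N)$ be exceptional collections with $[E_i]=[E'_i]$ for all $i$. Then there are $b\in B_0$ and even integers $m_i$ such that $E'_i\simeq b(E_i)[m_i]$ for all $i$.
\end{theorem}

\begin{proof}
The shifts which normalize $E_i$ and $E'_i$ have the same parity, so we may assume that all the objects are normalized. By Theorem~\ref{th:collection}, choose $u,u'\in B$ such that all $F_i=u(E_i)$ and $F'_i=u'(E'_i)$ are vector bundles. We are free to compose $u$ with $-\otimes\cO_X(mC)$. By \eqref{eq:parity}, we may therefore assume that $u'u^{-1}$ acts on $K_0(X)$ as the identity if it is even, and as $s_{-1}$ if it is odd.

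In the even case $F_i\simeq F'_i$ by Lemma~\ref{lm:unique}, and we take $b=u'^{-1}u$.

In the odd case, put $W_i=F_i|_C$. Then $F_i$ and $F'_i$ have the same rank and slope, and opposite degrees on $C$. Neither $F'_i|_C$ nor $W_i^\vee$ has self-extensions, so $F'_i|_C\simeq W_i^\vee$. Let $i<j$. One of the conditions \eqref{eq:slopes} holds for the pair $(F_i,F_j)$, and the same one holds for $(F'_i,F'_j)$. Hence, for one of the two orderings $(k,l)$ of $\{i,j\}$, Proposition~\ref{pr:vanishing} gives both
\[
\Ext^1_C(W_k,W_l)=0\qquad\text{and}\qquad\Ext^1_C(W_k^\vee,W_l^\vee)=0.
\]
The second group is $\Ext^1_C(W_l,W_k)$. Thus $\bigoplus_iW_i$ has no self-extensions, and all the $F_i$ are of one type $a$. By Lemma~\ref{lm:type} we may replace $u$ by $T_a^{-1}u$, which brings us to the even case.
\end{proof}

\begin{remark}
Suppose that both collections are full and strong. Then $m_i=m_j$ whenever $\RHom(E_i,E_j)\ne0$. Since $\derived(X)$ has no nontrivial orthogonal decomposition, all the $m_i$ are equal. So $B_0\times2\bZ$ acts transitively on the full strong exceptional collections with given classes. This answers the question at the end of \cite[Section~5]{IOU} affirmatively.
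\end{remark}

\subsection{Comparison with the quadric}

Let $R=\bfk[[t]]$, and let $0\to\cO\to\cV\to\cO(2)\to0$ be the extension on $\bP^1_R$ whose class is $t$ times a generator of $H^1(\bP^1_R,\cO(-2))\simeq R$. The bundle $\cV$ is $\cO\oplus\cO(2)$ on the closed fibre and $\cO(1)^{\oplus2}$ on the generic fibre. So $\cX=\bP(\cV)\to\Spec R$ has closed fibre $X$, and its geometric generic fibre $Q$ is $\bP^1\times\bP^1$. The line bundles
\[
\cO_\cX,\quad\cO_\cX(f),\quad\cO_{\bP(\cV)}(1),\quad\cO_{\bP(\cV)}(1)\otimes\cO_\cX(f)
\]
restrict to the collection $\cL=\cL(0,2)$ on $X$, and to a full exceptional collection $\cL_Q$ on $Q$.

Let $\gamma\colon K_0(X)\to K_0(Q)$ be the isomorphism which sends the basis $[\cL]$ to the basis $[\cL_Q]$. Euler characteristics are constant in flat families, so $\gamma$ preserves $\chi$. Hence
\begin{equation}\label{eq:gamma}
\gamma[g\cL]=[g\cL_Q]\quad\text{for all }g\in G_4.
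\end{equation}
Moreover, $\gamma[\widetilde F|_X]=[\widetilde F|_Q]$ for every vector bundle $\widetilde F$ on $\cX$. Indeed, the two sides have the same Euler pairings with the members of $\cL_Q$, and $\chi$ is nondegenerate.

\begin{theorem}\label{th:extend}
Every exceptional collection on $X$ is a subsequence of a full exceptional collection of the form $b(g\cL)$, with $b\in B$ and $g\in G_4$.
\end{theorem}

\begin{proof}
The assertion is unaffected by shifts and by the action of $B$. By Theorem~\ref{th:collection}, we may assume that the collection $(F_1,\dots,F_N)$ consists of vector bundles. Since $\Ext^2(F_i,F_i)=0$, each $F_i$ lifts successively to all infinitesimal neighbourhoods of $X$ in $\cX$. By Grothendieck's existence theorem it lifts to a vector bundle $\widetilde F_i$ on $\cX$.

By semicontinuity, $(\widetilde F_1|_Q,\dots,\widetilde F_N|_Q)$ is an exceptional collection. By Theorem~\ref{th:KO}, it is a subsequence of $g\cL_Q$ for some $g\in G_4$. By \eqref{eq:gamma}, the corresponding subsequence of $g\cL$ has the classes $[F_1],\dots,[F_N]$. Apply Theorem~\ref{th:same classes}, and absorb the shifts into $g$.
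\end{proof}

\section{Transitivity of the braid group action}\label{sc:transitive}

It remains to prove Theorem~\ref{th:main}~\eqref{it:transitive}.

\begin{theorem}
Every exceptional collection of length $4$ on $X$ lies in the orbit $\Omega=G_4\cdot\cL$.
\end{theorem}

\begin{proof}
By Theorem~\ref{th:extend}, it suffices to show that $B$ preserves $\Omega$. Autoequivalences commute with $G_4$, so they permute its orbits. It is therefore enough to find, for each $a$, one member of $\Omega$ which $T_a^{-1}$ sends into $\Omega$.

The collection $\cL(a,c)$ of \eqref{eq:L} shares a subsequence of length three with each of $\cL(a+1,c)$ and $\cL(a,c+1)$. By Lemma~\ref{lm:three}, all the $\cL(a,c)$ lie in $\Omega$. The members of $\cL(a,a+2)$ have degrees $a,a+1,a,a+1$ on $C$, so Lemma~\ref{lm:type} gives
\[
T_a^{-1}\cL(a,a+2)=\bigl(\cO_X(af-C),\ \cO_X((a+1)f),\ \cO_X((a+2)f),\ \cO_X(C+(a+3)f)\bigr).
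\]
The last three members are the first three members of $\cL(a+1,a+3)$. By Lemma~\ref{lm:three} again, this collection lies in $\Omega$.
\end{proof}

\end{document}
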